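\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Xc}{{\mathcal X}_{\rm c}}
\newcommand{\Xp}{{\mathcal X}_{\rm per}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\curl}{curl}
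\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Balance laws and a priori bounds for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy identity bounds the $L^2$-norm of a three-dimensional incompressible flow, and it is an old question whether some other monotone quantity gives a stronger bound. We show that no function of finitely many local polynomial integrals, Lebesgue norms and $\dot H^s$-norms does so: all their balance laws are satisfied exactly by a curve of smooth fields which concentrates energy at points in finite time. The proof also shows that a local polynomial integral of any degree and order which is monotone along all Euler flows is conserved.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Much of the theory of nonlinear evolution equations rests on \emph{a priori bounds}. The usual way to find one is to differentiate a few well chosen integrals in time and to combine the results into a quantity which cannot grow too fast. Since there are infinitely many integrals to choose from, the failure of any particular attempt says little. In this article we study all such attempts at once for the incompressible fluid in three dimensions.

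Let $\X$ be the space of smooth divergence free vector fields on $\T^3=\R^3/2\pi\Z^3$, and let $P$ be the $L^2$-orthogonal projection onto divergence free fields. The Navier--Stokes equations ($\nu>0$) and the Euler equations ($\nu=0$) read
\begin{equation}\label{eq:NS}
\p_tu=N_\nu(u):=\nu\Delta u-P(u\cdot\nabla u).
\end{equation}
Apart from the momentum, the Euler flow has two classical integrals, the \emph{energy} and the \emph{helicity}
\[
E(u)=\int|u|^2,\qquad H(u)=\int u\cdot\om,\qquad\mbox{where }\om=\curl u.
\]
For $\nu>0$ the energy decreases, which bounds $\sup_t\|u\|_{L^2}$ and $\int\|\nabla u\|_{L^2}^2\,dt$. These bounds are supercritical, that is, they lose their force at small scales. Klainerman \cite{Kl} asked whether the basic supercritical equations have a priori bounds stronger than those coming from their symmetries. Tao \cite{Tao1} lists the discovery of a new coercive, globally controlled quantity as one of the three known strategies for proving regularity of \eqref{eq:NS}.

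We answer this question in the negative for quantities built from the following functionals. A \emph{local integral} is a functional
\[
\Phi(u)=\int_{\T^3}G(x,u,\nabla u,\ldots,\nabla^ku)\,dx,
\]
where $k$ is arbitrary and $G$ is a polynomial in $u,\ldots,\nabla^ku$ whose coefficients are smooth functions of $x$. A functional is \emph{admissible} if it is a local integral, or $\int|u|^p$ for a real $p>2$, or $\|u\|^2_{\dot H^s}$ for a real $s>0$. Thus the critical norms of $L^3$ and $\dot H^{1/2}$ are included. A curve $u(t)$ in $\X$ \emph{satisfies the balance law of $\Phi$} if
\begin{equation}\label{eq:balance}
\frac d{dt}\Phi(u(t))=d\Phi(u(t))\big[N_\nu(u(t))\big].
\end{equation}
The right hand side contains the true nonlinearity, pressure and dissipation of the field $u(t)$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $\Phi_1,\ldots,\Phi_N$ be admissible and $\nu\ge0$. Then there are $0<T<\infty$ and a $C^1$-curve $u:[0,T)\to\X$ which satisfies the balance laws of all $\Phi_i$, such that $\|u(t)\|_{L^2}\le1$, $\int_0^T\|\nabla u\|^2_{L^2}dt<\infty$, and $|u(t)|^2dx$ converges weakly to a nonzero finite sum of point masses as $t\to T$.

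In particular, let $F=f(\Phi_1,\ldots,\Phi_N)$ with any $f\in C^1(\R^N)$, and suppose that along all smooth solutions of \eqref{eq:NS}
\begin{equation}\label{eq:gronwall}
\frac{dF}{dt}\le C(\|u\|_{L^2})\,\big(1+\|\nabla u\|_{L^2}^2\big)\,\big(1+|F|\big)
\end{equation}
for a continuous function $C$. Then for some $R$ the set $\{E\le1,\ F\le R\}$ is unbounded in $L^p$ for every $p>2$ and in $H^s$ for every $s>0$.
\end{theorem}

Each $u(t)$ is an actual smooth divergence free field, so it obeys every Sobolev, interpolation or Calder\'on--Zygmund inequality. Hence no combination of such inequalities with a fixed finite list of admissible balance laws improves the $L^2$-bound to an $L^{2+\delta}$-bound, let alone to a critical one.

The principal obstacle to the theorem would be an integral which is monotone along Euler flows without being conserved, in the manner of a virial or Morawetz functional. For homogeneous integrals of even degree this is excluded by time reversal, but for odd degree, as for the enstrophy production $\int\om\cdot(\om\cdot\nabla u)$, it is not. We shall prove that \emph{every local integral which is monotone along all smooth Euler flows has degree at most two and is conserved} (Corollary \ref{cor:euler}). For Lyapunov functions of other kinds in ideal hydrodynamics, see \cite{Shn} and \cite{KMS}.

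Our use of disjoint pieces was suggested by the classification of invariant tensors in information geometry by Schwachh\"ofer, Ay, Jost and L\^e \cite{SAJL}, which extends an argument of Chentsov. There the candidates are graded by their scaling under subdivision, and an extremal term is identified with a canonical one and removed. Arbitrary weights are then reduced to the counting of identical disjoint pieces, because rational weights are dense. In Section \ref{sec:profiles} we carry out two similar steps with compactly supported eddies in place of the points of a sample space. The first step shows that no linear inequality obstructs a collapse, and the second turns the resulting convex combination of eddies into a single field. The identification of the extremal term needs different tools from those of \cite{SAJL}, and it occupies Section \ref{sec:monotone}.

The closest earlier results are of two kinds. The first concerns conserved quantities. Serre \cite{Serre} determined the conserved integrals of the Euler equations whose density is of first order, and Shevyakov \cite{Shev} has recently classified the local conservation laws of all orders. Following a conjecture of Arnold and Khesin \cite{AK}, helicity was shown in \cite{EPT} and \cite{KPY} to be the only regular invariant of volume preserving diffeomorphisms. We claim no novelty for the list of conserved integrals, although we prove what we need of it. These results deal with identities. They exclude neither monotone quantities nor estimates which couple several non-conserved ones.

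The second kind consists of barriers. Scheffer \cite{Sch} constructed singular fields which satisfy the local energy inequality. Tao \cite{Tao2} proved blow-up for an averaged equation with the same energy identity as \eqref{eq:NS}, and Miller \cite{Mi} did so for a model with the same enstrophy identity. Lu and Doering \cite{LD} gave numerical evidence that the standard bound on the instantaneous growth of the enstrophy is sharp. Each of these works treats particular balance laws, whereas Theorem \ref{thm:main} treats every finite admissible list. On the other hand, our curves are not asserted to solve \eqref{eq:NS}, and the theorem does not cover arguments which use infinitely many balance laws, or densities that are not admissible.

The exposition proceeds from Euclidean space to the torus. Section \ref{sec:prelims} collects facts on symbols, principal parts and Beltrami fields. In Section \ref{sec:monotone} we classify the homogeneous monotone functionals on $\R^3$, and in Section \ref{sec:profiles} we construct the profile of the collapse. In Section \ref{sec:torus} we account for viscosity and variable coefficients and obtain Theorem \ref{thm:torus}, a more precise form of Theorem \ref{thm:main}.

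\section{Preliminary results}\label{sec:prelims}

\subsection{Spaces of divergence free fields}

We use three spaces of smooth divergence free fields on $\R^3$. The space $\Xc$ consists of those with compact support, $\Xp$ of those which are $2\pi q\Z^3$-periodic for some positive integer $q$, and $\Ss$ of those whose Fourier transform lies in $C_c^\infty(\R^3\setminus\{0\})$. Periodic fields are integrated over a period cell. By cutting off a vector potential one sees that a divergence free field agrees on any given ball with an element of $\Xc$, and that each element of $\Ss$ is a limit of elements of $\Xc$ in the Schwartz topology.

On a torus, $P$ and $(-\Delta)^s$ are convolutions with kernels which are smooth away from $0$ and which differ near $0$ from the Euclidean kernels by smooth functions. In particular, for $F\in C_c^\infty(\R^3,\R^3)$,
\begin{equation}\label{eq:P-scale}
P_{\rm torus}\big[F(\cdot/\eps)\big](\eps y)=(P_{\R^3}F)(y)+O(\eps^3)\qquad\mbox{in }C^\infty_{\rm loc}.
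\end{equation}

We write $d\Phi(u)[v]=\la\Phi'(u),v\ra$ with the Euler--Lagrange expression $\Phi'(u)$ and the $L^2$-product. The derivative of $\Phi$ along the Euler flow is
\[
\D\Phi(u):=-\la\Phi'(u),P(u\cdot\nabla u)\ra ,
\]
and $\Phi$ is called \emph{monotone} on a space of fields if $\D\Phi\ge0$ there. We have $\D E=\D H=0$.

\subsection{Models and their symbols}

\begin{definition}
A \emph{polynomial model of type $(n,r)$}, $n\ge2$, is the integral of a differential polynomial with constant coefficients, each of whose monomials has $n$ factors and $r$ derivatives in total. The functionals $\int|u|^p$ and $\|u\|_{\dot H^s}^2$ on $\R^3$ have the types $(p,0)$ and $(2,2s)$. A \emph{model} is a linear combination of such functionals of one type $(n,r)$. We call $n$ its \emph{degree}, $r$ its \emph{order}, and
\[
\alpha:=\tfrac32n+r-3\ge0
\]
its \emph{weight}.
\end{definition}

Models are regarded as functions on $\Xc$. They satisfy
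\begin{equation}\label{eq:scaling}
\Phi(aw(\cdot/\ell))=a^n\ell^{3-r}\Phi(w),\qquad \D\Phi(aw(\cdot/\ell))=a^{n+1}\ell^{2-r}\D\Phi(w)\qquad(a,\ell>0).
\end{equation}
So $\Phi$ is multiplied by $\eps^{-\alpha}$ under the scaling $w\mapsto\eps^{-3/2}w(\cdot/\eps)$, which preserves the energy. The weights of $E$ and $H$ are $0$ and $1$.

A \emph{mode} $m=(\xi,b)\in\C^3\times\C^3$ stands for the field $be^{\xi\cdot x}$, and the dot product is extended bilinearly. Inserting $n$ modes into the symmetric polarization of the density of a polynomial model at $x=0$ gives its \emph{symbol} $\sigma(m_1,\ldots,m_n)$. We let
\[
Z_n:=\Big\{(m_1,\ldots,m_n)\;:\;\textstyle\sum_i\xi_i=0,\ \ \xi_i\cdot b_i=0\mbox{ for all }i\Big\}.
\]

\begin{lemma}\label{lem:symbol}
For $n\ge2$ the variety $Z_n$ is irreducible. For a polynomial model $\Phi$ the following are equivalent:
\begin{enumerate}
\item $\Phi=0$ on $\Xc$;
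\item $\sigma=0$ on $Z_n$;
\item the density is a sum of total derivatives of densities of order $r-1$ and of multiples of $\Div u$ and its derivatives;
\item $\Phi=0$ on $\Xp$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $Z_n\subset\C^{6n}$ is given by $n+3$ equations, all its components have dimension at least $5n-3$. The part where all $\xi_i\ne0$ is a vector bundle over a dense Zariski open subset of $\C^{3n-3}$. It is irreducible of dimension $5n-3$, and the equations have independent differentials there. The part where exactly $j$ of the $\xi_i$ vanish has dimension $5n-3-2j$ for $1\le j\le n-2$, is empty for $j=n-1$, and has dimension $3n<5n-3$ for $j=n$. Thus $Z_n$ is an irreducible, generically reduced complete intersection. Complete intersections have no embedded components \cite[Chapter 18]{Eis}, so the equations generate a prime ideal.

If (1) holds, then $\Phi=0$ on $\Ss$. By Fourier transformation, $\sigma$ vanishes at the points of $Z_n$ with nonzero imaginary $\xi_i$, and these are Zariski dense. This gives (2). If (2) holds, then $\sigma=(\sum_i\xi_i)\cdot K+\sum_i(\xi_i\cdot b_i)L_i$ with polynomials $K,L_i$. Keeping the real terms which are multilinear in the $b_i$ and of degree $r$ in the $\xi_i$ gives (3). Clearly (3) implies (4), and (4) implies (1) by periodization.
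\end{proof}

\subsection{Principal parts}

Let $\Phi\neq0$ be a local integral on a torus which is homogeneous of degree $n\ge2$. Its \emph{order} is the least $r$ such that $\Phi$, as a function of divergence free fields, has a density with at most $r$ derivatives in each monomial. The zero functional has order $-\infty$. Freezing the coefficients of the terms with $r$ derivatives at $x$ gives a polynomial model $\Phi_x$, the \emph{principal part}. It does not depend on the choice of the density, since
\begin{equation}\label{eq:principal}
\Phi\big(w((\cdot-x)/\eps)\big)=\eps^{3-r}\big(\Phi_x(w)+O(\eps)\big)\qquad\mbox{for }w\in\Xc.
\end{equation}

\begin{lemma}\label{lem:principal}
If $\Phi\ne0$, then $\Phi_x\ne0$ for some $x$.
\end{lemma}

\begin{proof}
Otherwise the terms with $r$ derivatives are a finite sum $\sum c_j(x)G_j$, with smooth $c_j$ and densities $G_j$ as in Lemma \ref{lem:symbol}(3). Integration by parts lowers the order if $r>0$, and $\Phi=0$ if $r=0$.
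\end{proof}

The principal parts of $\int|u|^p$ and $\|u\|^2_{\dot H^s}$ are by definition the corresponding functionals on $\R^3$. The weight of $\Phi$ is that of its principal part. To a linear local integral we assign the weight $0$ and the principal part $0$.

\subsection{Beltrami fields}

Let $\Bb:=\{B\in\Xp:\curl B=B\}$. This vector space is invariant under translations and derivatives, and its elements are steady Euler flows, as $B\cdot\nabla B=\frac12\nabla|B|^2$. Let $\Bb_j$ be the subspace of fields which are $O(|x|^j)$ at $0$. The next lemma is a version for jets of the inverse localization of \cite{EPT2}.

\begin{lemma}\label{lem:beltrami}
For $j\ge0$, the Taylor terms of degree $j$ of the elements of $\Bb_j$ are precisely the gradients of the homogeneous harmonic polynomials of degree $j+1$. For each $e\in\R^3\setminus\{0\}$, all of them arise from elements of $\p_e\Bb_{j+1}$.
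\end{lemma}

\begin{proof}
Such a Taylor term has neither curl nor divergence, so it is of the stated form. Next, $\p_e$ maps the homogeneous harmonic polynomials of each degree onto those of the preceding degree. Indeed, if $\p_e=\p_3$, a preimage of $h$ is $\int_0^{x_3}h\,dx_3+h_0(x_1,x_2)$, where $\Delta h_0=-\p_3h|_{x_3=0}$.

Let $h$ be harmonic and homogeneous of degree $j+2$. A constant multiple of $\int_{S^2}h(\xi)e^{i\xi\cdot x}d\xi$ equals $h(x)+O(|x|^{j+3})$. Rational points are dense in $S^2$ and jets of fixed order form a finite dimensional space. So the same jet is attained by a real trigonometric polynomial $\psi$ with rational frequencies and $\Delta\psi=-\psi$. The Chandrasekhar--Kendall field
\[
\curl\curl(\psi e)+\curl(\psi e)=\nabla\p_e\psi+\psi e+\nabla\psi\times e=\nabla\p_eh+O(|x|^{j+1})
\]
lies in $\Bb_j$. Both assertions now follow from the surjectivity of $\p_e$.
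\end{proof}

\section{Monotone functionals on Euclidean space}\label{sec:monotone}

This section contains the following classification.

\begin{theorem}[Classification of monotone models]\label{thm:monotone}
A model which is monotone on $\Xc$ is a multiple of the energy or of the helicity.
\end{theorem}

We prove it in a series of lemmas. The first one gives us access to periodic steady flows.

\begin{lemma}\label{lem:periodic}
Let $\Phi$ be a polynomial model or a model of order $0$. If $\Phi$ is monotone on $\Xc$, then it is monotone on $\Xp$.
\end{lemma}

\begin{proof}
By density it suffices to consider $u=c+\curl A$, with $c$ constant and $A$ a trigonometric polynomial. Choose $\chi\in C_c^\infty(\R^3)$ and $\tilde c\in\Xc$ with $\tilde c=c$ on the support of $\chi$, and let
\[
u_L(x):=\tilde c(x/L)+\curl\big(\chi(x/L)A(x)\big),\qquad U_X(x):=\tilde c(X)+\chi(X)\curl A(x).
\]
The fields $\Phi'(u_L)$ and $u_L\cdot\nabla u_L$ are supported in a ball of radius $O(L)$. Up to uniform errors $O(1/L)$ they are the values of $\Phi'(U_X)$ and $U_X\cdot\nabla U_X$ at $X=x/L$. The latter field has mean zero in $x$, so it is a finite sum of terms $a(X)e^{i\xi\cdot x}$ with $\xi\ne0$. By Plancherel's theorem, $P$ acts on $a(x/L)e^{i\xi\cdot x}$ as the projection onto $\xi^\perp$, up to an error $o(L^{3/2})$ in $L^2$. Hence
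\[
0\le L^{-3}\D\Phi(u_L)\longrightarrow\int_{\R^3}Q(U_X)\,dX,
\]
where $Q$ is $\D\Phi$ per unit volume on periodic fields. Since $Q$ vanishes on constants, letting $\chi$ tend boundedly to the indicator function of a ball gives $Q(u)\ge0$.
\end{proof}

The quadratic case is a computation with triads, in the tradition of \cite{Kr}.

\begin{lemma}\label{lem:quadratic}
A model of degree $2$ which is monotone on $\Xc$ or on $\Xp$ is a multiple of $E$ or of $H$.
\end{lemma}

\begin{proof}
We have $\Phi(u)=\la u,\mu u\ra$ with a Fourier multiplier $\mu(\xi)$ which is Hermitian on $\xi^\perp\otimes\C$ and continuous for $\xi\in\R^3\setminus\{0\}$. The cubic form $\D\Phi(u)=2\la\mu u,u\times\om\ra$ is odd, so it vanishes. Therefore
\begin{equation}\label{eq:triad}
\sum_{\rm cyclic}(\mu(\xi_1)b_1)\cdot\big(b_2\times(\xi_3\times b_3)+b_3\times(\xi_2\times b_2)\big)=0
\end{equation}
for all non-collinear real $\xi_1,\xi_2,\xi_3$ with sum zero and all $b_j\perp\xi_j$. Let $\nn$ be a unit normal of their plane and $t_j:=\nn\times\xi_j$. Then $\xi_j\times\nn=-t_j$, $\xi_j\times t_j=|\xi_j|^2\nn$ and $t_1\times t_2=t_2\times t_3=t_3\times t_1\ne0$.

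The choice $(b_1,b_2,b_3)=(t_1,\nn,\nn)$ gives $\nn\cdot\mu(\xi_2)\nn=\nn\cdot\mu(\xi_3)\nn$. So for real $b\ne0$, the number $a(b):=b\cdot\mu(\xi)b/|b|^2$ does not depend on $\xi\perp b$. The choice $(t_1,t_2,t_3)$ gives
\[
\sum_{\rm cyclic}(|\xi_3|^2-|\xi_2|^2)\,a(t_1)=0 .
\]
Taking $|\xi_1|=|\xi_2|\ne|\xi_3|$ shows that $a$ is constant. After subtracting $aE$ we thus have $\mu(\xi)b=\beta(\xi)\,i\xi\times b$ with a real function $\beta$. Now $(\nn,t_2,t_3)$ gives
\[
(\beta(\xi_1)-\beta(\xi_3))|\xi_3|^2=(\beta(\xi_1)-\beta(\xi_2))|\xi_2|^2.
\]
The case $|\xi_2|=|\xi_3|$ shows that $\beta$ is radial, and the case $|\xi_1|=|\xi_2|$ then shows that it is constant. Finally, $E$ and $H$ have different types.
\end{proof}

We turn to the main case. In Lemmas \ref{lem:inequality}--\ref{lem:exotic} we assume that
\begin{equation}\label{eq:assume}
\mbox{$\Phi\ne0$ is a polynomial model with $n\ge3$ and $r\ge n-1$ which is monotone on $\Xp$.}
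\end{equation}
We test $\Phi$ on small eddies carried by a Beltrami field, in the spirit of the short wave method of \cite{FV} and \cite{LH}. For $B\in\Bb$ write $\Phi(B+v)=\sum_l\Phi_l(B;v)$, where $\Phi_l(B;\cdot)$ is a local integral of degree $l$. For $l\ge2$ let $s_l$ be the maximum of its order over all $B\in\Bb$, so that $s_n=r$. As $r>n-2$, there is an irrational $\theta>1$ with $r-n\theta>-2\theta$. Let $k\in\{2,\ldots,n\}$ be the unique index which maximizes $s_k-k\theta$. Then
\begin{equation}\label{eq:dominant}
s_k-k\theta>-2\theta .
\end{equation}
For $w\in\Xc$ we define
\[
\Theta(B;w):=\lim_{\eps\to0}\eps^{s_k-3}\,\Phi_k(B;w(\cdot/\eps)).
\]
By \eqref{eq:principal}, $\Theta(B;\cdot)$ is a polynomial model of type $(k,s_k)$. By Lemma \ref{lem:principal} and the translation invariance of $\Bb$, we have $\Theta\ne0$. Taylor expansion of the original density shows that $\Theta$ is a homogeneous polynomial of degree $n-k$ in a finite jet of $B$ at $0$.

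\begin{lemma}\label{lem:inequality}
Let $B\in\Bb$ with $B(y)=e+My+O(|y|^2)$. Then for all $w$ in $\Xc$ or in $\Ss$,
\begin{equation}\label{eq:inequality}
\p_B\Theta(B;w)[\p_eB]-\p_w\Theta(B;w)\big[P(My\cdot\nabla w+Mw)\big]\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $w\in\Xc$ and $v:=\eps^\theta w(\cdot/\eps)$, regarded as a field on a torus on which $B$ is defined. Translation invariance gives $d\Phi(u)[\p_eu]=0$ for all $u$. Together with $P(B\cdot\nabla B)=0$ this yields
\[
\D\Phi(B+v)=\sum_l\Big(\p_B\Phi_l[\p_eB]-\p_v\Phi_l\big[P((B-e)\cdot\nabla v+v\cdot\nabla B)\big]-\p_v\Phi_l\big[P(v\cdot\nabla v)\big]\Big).
\]
The nonnegative function $\D\Phi$ vanishes at $B$, so its parts of degree $0$ and $1$ in $v$ vanish. The only other term with $l\le1$ is
\[
-\la P\Phi'(B),v\cdot\nabla v\ra=\la v\cdot\nabla P\Phi'(B),v\ra=O(\eps^{3+2\theta}).
\]
For $l\ge2$ we use a density of order at most $s_l$. Such a density also exists for $\p_B\Phi_l[\p_eB]$, which is a finite linear combination of the functionals $\Phi_l(B+t\p_eB;\cdot)$. By \eqref{eq:P-scale}, the first two terms are $O(\eps^{3-s_l+l\theta})$, and the third is $O(\eps^{3-s_l+l\theta+\theta-1})$. Now divide by $\eps^{3-s_k+k\theta}$ and let $\eps\to0$. By \eqref{eq:dominant}, the choice of $k$ and $\theta>1$, only the first two terms with $l=k$ survive, and they give \eqref{eq:inequality}. The inequality extends to $\Ss$ by continuity.
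\end{proof}

The group $SL_3(\R)$ acts on $\R^3\times\Ss$ by
\[
\gamma\cdot(e,w):=\big(\gamma e,\;P(\gamma^{-T}w\circ\gamma^{-1})\big).
\]
On $w$ this is the natural action on $1$-forms modulo exact forms.

\begin{lemma}\label{lem:invariance}
$\Theta(B;w)$ depends on $B$ only through $e=B(0)$. The function $\Theta(e;w)$ is $SL_3(\R)$-invariant, and
\begin{equation}\label{eq:coriolis}
-\p_w\Theta(e;w)[P(e\times w)]\ge0\qquad\mbox{for all }(e,w)\in\R^3\times\Ss.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\Theta$ depends only on the $j$-jet of $B$, where $j\ge1$. Replacing $B$ by $B+tB'$ with $B'\in\Bb_{j+1}$ changes the left hand side of \eqref{eq:inequality} by $t\,\p_B\Theta[\p_eB']$. As $t\in\R$ is arbitrary, $\p_B\Theta[\p_eB']=0$. By Lemma \ref{lem:beltrami}, $\p_B\Theta$ vanishes on $\Bb_j$ if $e\ne0$, and hence always. So $\Theta$ depends only on the $(j-1)$-jet, and the first claim follows by induction.

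Since $(M-M^T)w=\curl B(0)\times w=e\times w$, we can now write \eqref{eq:inequality} as
\[
X_M\Theta-\p_w\Theta[P(e\times w)]\ge0,\qquad X_M\Theta:=\p_e\Theta[Me]-\p_w\Theta[P(My\cdot\nabla w+M^Tw)].
\]
Here $X_M$ is the generator of the above action. By Lemma \ref{lem:beltrami}, $e$ is arbitrary, and we may add any traceless symmetric matrix $S$ to $M$ without changing $e$. Hence $X_S\Theta=0$. The matrices $\exp S$ generate $SL_3(\R)$, so $\Theta$ is invariant. Thus $X_M\Theta=0$, which gives \eqref{eq:coriolis}.
\end{proof}

\begin{lemma}\label{lem:exotic}
The degree $n$ is even, $k=2$ and $s_2=n-1$.
\end{lemma}

\begin{proof}
Suppose that $k\ge3$. Let $e\neq0$, and let $w(t)\in\Ss$ solve $\p_tw=-P(e\times w)$. On $\xi^\perp\otimes\C$ this equation has the eigenvalues $\pm i\,e\cdot\xi/|\xi|$. Therefore $\Theta(e;w(t))$ is a finite sum of integrals
\[
\int_{\xi_1+\cdots+\xi_k=0}a(\xi)e^{it\varphi(\xi)}\,d\xi,\qquad\varphi(\xi)=\sum_{j=1}^k\pm\frac{e\cdot\xi_j}{|\xi_j|},
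\]
with integrable $a$. The phase $\varphi$ is real analytic on the connected set where all $\xi_j\ne0$. It is not constant: since $k\ge3$, we can let $\xi_1\to0$ from different directions while the other $\xi_j$ have fixed nonzero limits. So the critical set of $\varphi$ is a null set, and the image of $a\,d\xi$ under $\varphi$ is absolutely continuous. By the Riemann--Lebesgue lemma, $\Theta(e;w(t))\to0$ as $t\to\pm\infty$. This function is monotone by \eqref{eq:coriolis}, so it vanishes. This contradicts $\Theta\ne0$.

Hence $k=2$, and $\Theta(e;\cdot)$ is given by Hermitian forms on the spaces $\C^3/\C\xi$. If $e\cdot\xi\ne0$, the stabilizer of the vector $e$ and the covector $\xi$ acts on $\R^3/\R\xi$ as $SL_2(\R)$. This group preserves no nonzero symmetric form, so the multiplier of $\Theta(e;\cdot)$ is $\beta(e,\xi)\,i\xi\times{}$ with a real function $\beta$. As the helicity is invariant, so is $\beta$, and thus $\beta$ is a function of $e\cdot\xi$. Homogeneity in $e$ gives $\beta=c\,(e\cdot\xi)^{n-2}$ with $c\ne0$, whence $s_2=n-1$. Since the multiplier preserves real fields, $\beta$ is even in $\xi$, so $n$ is even.
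\end{proof}

To remove the remaining possibility we use the poles of the projection $P$ at complex frequencies.

\begin{lemma}\label{lem:casimir}
Let $\Phi$ be a polynomial model of degree $n\ge4$ with $\D\Phi=0$ on $\Xp$. Then
\begin{equation}\label{eq:casimir}
d\Phi(u)[P(\curl u\times v)]=0\qquad\mbox{for all }u,v\in\Xc.
\end{equation}
\end{lemma}

\begin{proof}
For modes with $\xi\cdot\xi\neq0$ let $P(\xi,b):=(\xi,\;b-\xi\,(\xi\cdot b)/(\xi\cdot\xi))$, and put
\[
m\ast m':=P\big(\xi+\xi',\,(b\cdot\xi')b'+(b'\cdot\xi)b\big).
\]
Polarizing $\D\Phi=0$ gives
\begin{equation}\label{eq:poles}
\sum_{0\le i<j\le n}\sigma\big(m_i\ast m_j,\,(m_l)_{l\ne i,j}\big)=0
\end{equation}
at generic frequencies in $i\mathbb Q^3$, and hence on $Z_{n+1}$ wherever the denominators are nonzero.

Fix $\zeta\ne0$ with $\zeta\cdot\zeta=0$. Consider a generic point of $Z_{n+1}$ with $\xi_0+\xi_1=\zeta$ and all $\xi_i\neq0$. Since $n\ge4$, only the denominator of $m_0\ast m_1$ vanishes there. Multiplying \eqref{eq:poles} by this denominator and passing to that point, we get
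\[
(b_0\cdot\xi_1)(b_1\cdot\xi_0)\,\sigma\big((\zeta,\zeta),m_2,\ldots,m_n\big)=0.
\]
So $\sigma$ vanishes at the points of $Z_n$ with nonzero frequencies which have an entry $(\zeta,\zeta)$. If we now take $m_0=(\zeta,\zeta)$ in \eqref{eq:poles}, only the terms with $i=0$ remain.

The Lie derivative of the $1$-form $m=(\xi,b)$ along the field $v=(\eta,c)$ is $L_vm=(\xi+\eta,\,(c\cdot\xi)b+(c\cdot b)\eta)$. It preserves exact forms, so $PL_vP=PL_v$. For $v=(\zeta,\zeta)$ we have $v\ast m=PL_vm$. Hence for such $v$,
\begin{equation}\label{eq:lie}
\sum_{j=1}^n\sigma(Pm_1,\ldots,PL_vm_j,\ldots,Pm_n)=0
\end{equation}
for generic frequencies with sum $-\eta$ and arbitrary amplitudes. This property of $v$ passes to Lie brackets, and
\[
[(\zeta,\zeta),(\zeta',\zeta')]=\big(\zeta+\zeta',\,(\zeta\cdot\zeta')(\zeta'-\zeta)\big).
\]
Given real $\xi\ne0$ and $c\perp\xi$ with $|c|=|\xi|$, we use Calder\'on's choice \cite{Cal} $\zeta=(i\xi-c)/2$, $\zeta'=(i\xi+c)/2$, for which $\zeta\cdot\zeta'\ne0$. Thus \eqref{eq:lie} holds for all divergence free plane waves $v=ce^{i\xi\cdot x}$. Since $PL_vu=P(\curl u\times v)$, Fourier integration gives \eqref{eq:casimir}.
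\end{proof}

\begin{lemma}\label{lem:high}
No functional satisfies \eqref{eq:assume}.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:exotic}, $n\ge4$ is even. So $\D\Phi$ is odd and nonnegative, hence zero, and \eqref{eq:casimir} holds. Differentiating it with respect to $u$ in the direction $v'$ gives
\[
d^2\Phi(u)\big[v',P(\curl u\times v)\big]+\la P\Phi'(u),\curl v'\times v\ra=0.
\]
Let $u$ agree with $B\in\Bb$ near $0$, and let $v'=w(\cdot/\eps)$, $v=\tilde w(\cdot/\eps)$ with $w,\tilde w\in\Xc$. The second term is $O(\eps^2)$, and the first is
\[
\eps^{3-s_2}\big(\p_w\Theta(e;w)[P(e\times\tilde w)]+o(1)\big).
\]
As $s_2\ge3$, we get $\p_w\Theta(e;w)[P(e\times\tilde w)]=0$ for all $w,\tilde w$. For $e\ne0$ the multiplier of $\tilde w\mapsto P(e\times\tilde w)$ is invertible almost everywhere. Hence $\Theta=0$, a contradiction.
\end{proof}

Models with few derivatives are reduced to this case by Galilean transformations.

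\begin{lemma}\label{lem:galilei}
Let $\Psi\ne0$ be a polynomial model of type $(k,r)$, $k\ge3$, such that $d\Psi(v)[c]=0$ for all $v\in\Xp$ and all constant fields $c$. Then $r\ge k-1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:symbol}, the symbol $\sigma$ is nonzero on $Z_k$ but vanishes there whenever some $\xi_i=0$. Since $Z_k$ is irreducible, we can fix $b_1,\ldots,b_k$, any three of them independent, such that $\sigma$ is nonzero on the vector space
\[
V:=\big\{(\xi_1,\ldots,\xi_k):\ \xi_i\in b_i^\perp,\ \textstyle\sum_i\xi_i=0\big\}.
\]
Let $f_{ij}\in V$ be given by $\xi_i=-\xi_j=b_i\times b_j$, the other entries being zero. The projection $V\to b_1^\perp\times\cdots\times b_{k-2}^\perp$ has the kernel $\C f_{k-1,k}$, and the images of the vectors $f_{i,k-1}$ and $f_{ik}$ span its target. So the $f_{ij}$ span $V$, and $V$ has linear coordinates $(\xi_1,\ldots,\xi_{k-2},t)$.

Every monomial of $\sigma$ contains a coordinate of each of $\xi_1,\ldots,\xi_{k-2}$. If $r\le k-2$, then $t$ does not occur, so $\sigma$ is constant in the direction $f_{k-1,k}$. The same applies to every $f_{ij}$. Hence $\sigma=\sigma(0)=0$ on $V$, a contradiction.
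\end{proof}

For a polynomial model $\Phi$ of order $r\ge1$ and a constant field $c$, we write $\Phi(c+v)=\sum_{l\ge2}\Phi_l(c;v)$ on $\Xp$. Here $\Phi_l(c;\cdot)$ is a polynomial model of type $(l,r)$; the terms with $l\le1$ vanish because $r\ge1$. Translation invariance and Taylor's formula give
\begin{equation}\label{eq:boost}
\D\Phi(c+tv)=\sum_{l\ge2}t^{l+1}\,\D\Phi_l(c;v),\qquad\p_v\Phi_{l+1}(c;v)[c']=\p_c\Phi_l(c;v)[c'].
\end{equation}

\begin{lemma}\label{lem:cubic}
A polynomial model $\Psi$ of type $(3,1)$ which is monotone on $\Xp$ is zero.
\end{lemma}

\begin{proof}
By \eqref{eq:boost} and Lemma \ref{lem:quadratic}, $\Psi_2(c;\cdot)=(a\cdot c)H$ for some $a\in\R^3$. The model
\[
\Psi^a(u):=\int(a\cdot u)(u\cdot\om)-\tfrac12|u|^2(a\cdot\om)
\]
has the same quadratic term, because $\int v\times\curl v=0$. Lemma \ref{lem:galilei} shows that $\Psi=\Psi^a$.

If $a\ne0$, we may assume that $a_1\ne0$. For fields $u=(v_1,v_2,\phi)$ which do not depend on $x_3$, integration by parts gives
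\[
\Psi^a(u)=\int2\phi\,\om_3\,(a_1v_1+a_2v_2)+a_3\,\om_3\big(\phi^2-\tfrac12|v|^2\big).
\]
The Euler equations transport $\phi$ and $\om_3$ along the planar flow $v$, whose pressure we call $\pi$. So $\D\Psi^a(u)$ equals $-2\int\phi\,\om_3\,a\cdot\nabla\pi$ plus a term independent of $\phi$. For $v=(\sin x_2,\sin x_1)$ we have $\pi=\cos x_1\cos x_2$ and $\om_3\,a\cdot\nabla\pi\not\equiv0$. Thus $\D\Psi^a(u)<0$ for a suitable $\phi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
By Lemma \ref{lem:quadratic} it remains to exclude a monotone model $\Phi\ne0$ of degree $n>2$. By Lemma \ref{lem:periodic}, such a model is monotone on $\Xp$.

If $r=0$, then $\Phi=\int G(u)$, where $G\in C^2(\R^3)$ is positively homogeneous of degree $n$, and
\[
\D\Phi(c+tv)=-t^3\la G''(c)v,P(v\cdot\nabla v)\ra+o(t^3).
\]
By Lemma \ref{lem:quadratic}, $G''(c)$ is a multiple of the identity for each $c$. So $G=\sum_iG_i(u_i)$, where all $G_i''$ are equal to one constant. As $n>2$, this forces $G=0$.

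If $r\ge1$, let $k\ge2$ be minimal such that $\Phi_k(c;\cdot)\ne0$ for some $c$. By \eqref{eq:boost}, $\Phi_k(c;\cdot)$ is monotone on $\Xp$ for all $c$. If $k\ge3$, then \eqref{eq:boost} and Lemma \ref{lem:galilei} give $r\ge k-1$, contrary to Lemma \ref{lem:high}. If $k=2$, then by Lemma \ref{lem:quadratic} we have $r=1$, and each $\Phi_2(c;\cdot)$ is a multiple of $H$. Then \eqref{eq:boost} shows that $\Phi_3(c;\cdot)$ is monotone, so it vanishes by Lemma \ref{lem:cubic}. By \eqref{eq:boost} once more, $\Phi_2(c;\cdot)=\Phi_2(0;\cdot)=0$, contrary to the choice of $k$.
\end{proof}

\section{Balanced profiles on Euclidean space}\label{sec:profiles}

Consider the collapsing field $\eps^{-3/2}W(x/\eps)$ with $\eps=(\frac52(T-t))^{2/5}$. By \eqref{eq:scaling}, it satisfies the balance law of a model $\Phi$ of weight $\alpha$ for $\nu=0$ if and only if $\D\Phi(W)=\alpha\Phi(W)$. We show that finitely many such equations can always be solved.

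Let $\Hh$ be the span of finitely many models, among them $E$. By \eqref{eq:scaling}, $\Hh$ is the direct sum of its subspaces of fixed type. So there is a linear operator $\Gamma$ on $\Hh$, with values in the functions on $\Xc$, such that
\[
\Gamma\Phi=\D\Phi-\alpha\Phi\qquad\mbox{for every model $\Phi\in\Hh$ of weight $\alpha$.}
\]

\begin{theorem}[Existence of balanced profiles]\label{thm:profile}
There is a $W\in\Xc$ such that $\Gamma\Phi(W)=0$ for all $\Phi\in\Hh$, and $d\Phi(W)\ne0$ on $\Xc$ for all $\Phi\in\Hh\setminus\{0\}$. The energy of $W$ can be any positive number.
\end{theorem}

The two lemmas below are the counterparts of the elimination step and of the rational replication step in \cite[Section 4]{SAJL}.

\begin{lemma}\label{lem:eliminate}
If $\Phi\in\Hh$ and $\Gamma\Phi\ge0$ on $\Xc$, then $\Gamma\Phi=0$.
\end{lemma}

\begin{proof}
Let $\Phi\neq0$, and let $\Psi$ be its part of highest degree. Letting $a\to\infty$ in \eqref{eq:scaling} gives $\D\Psi\ge0$. Letting $\ell\to0$ then shows that the part of $\Psi$ of highest order is monotone. By Theorem \ref{thm:monotone} it is a multiple of $E$ or $H$. In particular $\Psi$ has degree $2$, so $\Phi=\Psi$. Subtracting this part does not change $\D\Psi$, and by repetition we find $\Phi=c_1E+c_2H$. Now $\Gamma\Phi=-c_2H$, and $H$ takes both signs, so $c_2=0$.
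\end{proof}

Let $g=(g_1,\ldots,g_m):\Xc\to\R^m$ be given by a basis of $\Gamma\Hh$. We call a tuple $(w_1,\ldots,w_l)$ in $\Xc$ \emph{regular} if the images of the $dg(w_j)$ together span $\R^m$, and no $\Phi\in\Hh\setminus\{0\}$ has $d\Phi(w_j)=0$ for all $j$. Regular tuples exist, because $\Hh$ and $\Gamma\Hh$ are finite dimensional and contain no nonzero constants. Regularity persists under small perturbations and under adding entries.

\begin{lemma}\label{lem:replicate}
There is a regular tuple with $\sum_jg(w_j)=0$.
\end{lemma}

\begin{proof}
Start with any regular tuple and let $y_0:=\sum_jg(w_j)$. By the submersion theorem, each point of a neighbourhood $O$ of $y_0$ is the corresponding sum for some regular tuple.

By Lemma \ref{lem:eliminate}, $g(\Xc)$ lies in no closed half space whose boundary contains $0$. So the convex cone which it generates is $\R^m$, and $-y_0=\sum_i\lambda_ig(v_i)$ with finitely many $\lambda_i>0$ and $v_i\in\Xc$. Approximate the $\lambda_i$ by positive fractions $p_i/q$ so that
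\[
y:=-\sum_i\frac{p_i}q\,g(v_i)\in O .
\]
Now take $q$ copies of a regular tuple with sum $y$, together with $p_i$ copies of each $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Take the tuple $(w_1,\ldots,w_l)$ of Lemma \ref{lem:replicate}. Let $Y\subset\Xc$ be a finite dimensional subspace which contains its entries and enough directions to witness its regularity. Fix a unit vector $e$ and define
\[
J_R:Y^l\longrightarrow\Xc,\qquad J_R(v_1,\ldots,v_l):=\sum_jv_j(\cdot-jRe).
\]
For large $R$ the summands have disjoint supports, so all local expressions are additive over them. The cross terms in $g\circ J_R$ and $\Phi\circ J_R$ come only from $P$ and $(-\Delta)^s$. They are $L^2$-products of functions from compact subsets of $L^2(\R^3)$ which are translated far apart, and the same holds for their first derivatives in the $v_j$. Hence, as $R\to\infty$,
\[
g\circ J_R\longrightarrow\sum_jg(v_j),\qquad\Phi\circ J_R\longrightarrow\sum_j\Phi(v_j)\quad(\Phi\in\Hh)
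\]
in $C^1$ on bounded subsets of $Y^l$. The first limit vanishes at $(w_1,\ldots,w_l)$ and is a submersion there. So $g\circ J_R$ has zeros which converge to this point. For large $R$, the image $W$ of such a zero has the first property, and it has the second one by regularity.

Since $dE(W)\ne0$, we have $W\ne0$. By \eqref{eq:scaling}, both properties are preserved under $W\mapsto\ell W(\cdot/\ell)$, which multiplies the energy by $\ell^5$.
\end{proof}

\section{Balanced curves on the torus}\label{sec:torus}

In the collapse just described, viscosity, variable coefficients and terms of lower order all decay like powers of $\eps$. We now correct the profile so that the balance laws hold exactly.

\begin{theorem}[Collapse under finitely many balance laws]\label{thm:torus}
Let $\Phi_1,\ldots,\Phi_N$ be admissible. There are distinct points $x_1,\ldots,x_l\in\T^3$, $l\geq1$, with the following property. For all $\nu\ge0$, $u_*\in\X$ and $E_1,\ldots,E_l>0$, there are fields $W_j\in\Xc$ of energy $E_j$ and a $C^1$-curve $u:[0,T)\to\X$, $0<T<\infty$, which satisfies the balance laws of all $\Phi_i$ and has the form
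\begin{equation}\label{eq:ansatz}
u=z+\sum_{j=1}^l\eps^{-3/2}\,V_j\Big(\frac{\cdot-x_j}\eps\Big),\qquad\eps=\Big(\frac52(T-t)\Big)^{2/5}.
\end{equation}
Here $z(t)\to u_*$ and $V_j(t)\to W_j$ as $t\to T$, within finite dimensional subspaces of $\X$ and $\Xc$. If the $\Phi_i$ are translation invariant, then any single point suffices.
\end{theorem}

\begin{lemma}\label{lem:expansion}
Let $\Phi$ be a nonconstant homogeneous admissible functional of weight $\alpha$. Let $u$ be as in \eqref{eq:ansatz}, with $z$ and the $V_j$ in bounded subsets of finite dimensional spaces. Then for some $\kappa>0$, as $\eps\to0$,
\begin{align}
\eps^\alpha\Phi(u)&=\eps^\alpha\Phi(z)+\sum_j\Phi_{x_j}(V_j)+O(\eps^\kappa),\label{eq:value}\\
\eps^{\alpha+5/2}\,d\Phi(u)[N_\nu(u)]&=\sum_j\D\Phi_{x_j}(V_j)+O(\eps^\kappa).\label{eq:rate}
\end{align}
The error bounds also hold for the first derivatives with respect to $z$ and the $V_j$.
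\end{lemma}

\begin{proof}
Write $[F]_j:=F((\cdot-x_j)/\eps)$. Suppose first that $\Phi$ is a local integral or $\int|u|^p$. Then \eqref{eq:value} follows by the substitution $x=x_j+\eps y$, and
\[
\Phi'(u)=\Phi'(z)+\eps^{-\alpha-3/2}\sum_j[F_j]_j,\qquad
\nu\Delta u-u\cdot\nabla u=\nu\Delta z-z\cdot\nabla z+\eps^{-4}\sum_j[K_j]_j .
\]
Here $F_j=\Phi_{x_j}'(V_j)+O(\eps^\kappa)$ and $K_j=-V_j\cdot\nabla V_j+O(\eps^{1/2})$ are supported in a fixed ball. The viscous term contributes $\nu\eps^{1/2}\Delta V_j$ to $K_j$. For $\int|u|^p$ we have used that the density has locally H\"older continuous second derivatives.

The description of the kernel of $P$ in Section \ref{sec:prelims} gives
\[
\la[F]_i,P[K]_j\ra=\delta_{ij}\,\eps^3\la F,PK\ra_{\R^3}+O(\eps^6).
\]
This produces the main term of \eqref{eq:rate}. In the product of a field $[F_j]_j$ or $[K_j]_j$ with a term depending only on $z$, we let $P$ act on the latter, which is H\"older continuous, and obtain $O(\eps^3)$. So the remaining contributions to \eqref{eq:rate} are $O(\eps^{3/2})$.

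For $\Phi(u)=\la u,(-\Delta)^su\ra$ we have $\alpha=2s$ and $d\Phi(u)[N_\nu(u)]=2\la(-\Delta)^su,\nu\Delta u-u\cdot\nabla u\ra$. The same argument applies, using
\[
\la[F]_i,(-\Delta)^s[K]_j\ra=\delta_{ij}\,\eps^{3-2s}\la F,(-\Delta)^sK\ra_{\R^3}+O(\eps^6).
\]
Differentiation with respect to $z$ and the $V_j$ produces terms of the same form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Since \eqref{eq:balance} is linear in $\Phi$ and trivial for constants, we may assume that the $\Phi_i$ are homogeneous, nonconstant and linearly independent. Norms with integer $s$ or even integer $p$ are counted as local integrals. In each degree $n\ge2$ we choose the local integrals to be a basis of their span which is adapted to the filtration by order.

Let $I$ be the set of indices of the nonlinear $\Phi_i$. Then the maps $x\mapsto(\Phi_i)_x$, $i\in I$, are linearly independent. Indeed, different types are separated by scaling, and local integrals of the same type by Lemma \ref{lem:principal}. One of the remaining norms can share its type with a local integral only if $p$ or $2s$ is an odd integer. In that case the norm is even and the polynomial models are odd under $u\mapsto-u$ or $u\mapsto u(-\,\cdot)$, respectively. We can therefore choose $x_1,\ldots,x_l$ so that the restrictions of these maps to $\{x_1,\ldots,x_l\}$ are still independent. In the translation invariant case the maps are constant, and one point will do.

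Let $\Hh$ be spanned by $E$ and all $(\Phi_i)_{x_j}$, and let $W_j$ be a profile of energy $E_j$ as in Theorem \ref{thm:profile}. By the second property in that theorem, the functions
\[
\bar\Phi_i(V):=\sum_j(\Phi_i)_{x_j}(V_j),\qquad i\in I,
\]
have independent differentials at $W=(W_1,\ldots,W_l)$. So they are local coordinates on some affine subspace of $\Xc^l$ through $W$. The linear $\Phi_i$ are coordinates on some affine subspace of $\X$ through $u_*$. We let $\lambda=(z,V)$ vary in the product of these two spaces, near $\lambda_*=(u_*,W)$.

Put $\eps=e^{-\tau}$, so that $dt=\eps^{5/2}d\tau$. Denote the left hand sides of \eqref{eq:value} and \eqref{eq:rate} for $\Phi_i$ by $\psi_i(\tau,\lambda)$ and $\rho_i(\tau,\lambda)$, and let $A$ be the diagonal matrix of the weights. The balance laws for the curve \eqref{eq:ansatz} are then equivalent to
\begin{equation}\label{eq:ode}
\frac d{d\tau}\,\psi(\tau,\lambda(\tau))=\rho(\tau,\lambda(\tau))-A\,\psi(\tau,\lambda(\tau)).
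\end{equation}
By Lemma \ref{lem:expansion}, $\psi(\tau,\cdot)$ and $\rho(\tau,\cdot)$ converge in $C^1$, at a rate $e^{-\kappa\tau}$ for some $\kappa>0$, to limits $\psi_\infty$ and $\rho_\infty$. The Jacobian of $\psi_\infty$ at $\lambda_*$ is block triangular and invertible. Moreover, $\rho_\infty(\lambda_*)=A\psi_\infty(\lambda_*)$ by Theorem \ref{thm:profile}; note that $\Phi_i(z)$ enters $\psi_\infty$ only for weight zero.

For large $\tau$ we may thus use $\eta:=\psi(\tau,\lambda)-\psi_\infty(\lambda_*)$ as a coordinate on a fixed ball about $0$. Then \eqref{eq:ode} becomes $\eta'=L\eta+h(\tau,\eta)$, where $L$ is a constant matrix and $h$ is a $C^1$-map with
\[
h(\tau,0)=O(e^{-\kappa\tau}),\qquad\p_\eta h(\tau,\eta)\to0\quad\mbox{as }\tau\to\infty,\ \eta\to0.
\]
We find a decaying solution by the method of Lyapunov and Perron. Choose $0<\gamma<\kappa$ such that no eigenvalue of $L$ has real part $-\gamma$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for the real parts below and above $-\gamma$. Consider the map
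\[
\eta\longmapsto\int_{\tau_0}^\tau e^{(\tau-\tau')L}\Pi_-h(\tau',\eta(\tau'))\,d\tau'-\int_\tau^\infty e^{(\tau-\tau')L}\Pi_+h(\tau',\eta(\tau'))\,d\tau'
\]
on continuous functions on $[\tau_0,\infty)$ with the norm $\sup_\tau e^{\gamma(\tau-\tau_0)}|\eta(\tau)|$. The two integral operators are bounded independently of $\tau_0$. So for large $\tau_0$ this map is a contraction of a small ball into itself. Its fixed point solves \eqref{eq:ode}, and $\lambda(\tau)\to\lambda_*$. This gives the required curve, with $T=\frac25e^{-5\tau_0/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:torus} with $u_*=0$ and $\sum_jE_j=1/2$. Then $|u(t)|^2dx$ converges weakly to $\sum_jE_j\delta_{x_j}$, and $E(u(t))\le1$ after discarding an initial interval. Also $\|\nabla u\|_{L^2}^2=O((T-t)^{-4/5})$ is integrable.

By local existence, \eqref{eq:gronwall} is a bound for $dF(u)[N_\nu(u)]$ at every $u\in\X$. By the balance laws and the chain rule, it holds along our curve. So $F(u(t))$ is bounded above by Gronwall's inequality. On the other hand, $\|u(t)\|_{L^p}\to\infty$ for each $p>2$, since $|u|^2$ is uniformly integrable on bounded subsets of $L^p$. The claim for $H^s$ follows from the Sobolev embedding.
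\end{proof}

We also obtain the statement on ideal fluids announced in the introduction.

\begin{corollary}[Absence of local Lyapunov functionals]\label{cor:euler}
A local integral on $\T^3$ which is nondecreasing along all smooth solutions of the Euler equations has degree at most two and is conserved.
\end{corollary}

\begin{proof}
We have $\D\Phi\ge0$ on $\X$, and by scaling the amplitude the same holds for the part $\Psi$ of highest degree. By \eqref{eq:rate} with $\nu=0$, all principal parts $\Psi_x$ are monotone on $\Xc$. Theorem \ref{thm:monotone} and Lemma \ref{lem:principal} show that the degree is at most two. The derivative of the quadratic part along the flow is odd and nonnegative, so it vanishes.

The linear part is $\la K,u\ra$ with $K\in\X$, and now $\D\Phi(u)=\int u\cdot(u\cdot\nabla K)\ge0$. Concentrating $u$ at $x$ shows that $\nabla K(x)$ has a nonnegative product with $\int w\otimes w$ for all $w\in\Xc$. By linear changes of variables, every positive definite matrix is of this form. So the symmetric part of $\nabla K(x)$ is positive semidefinite. Being traceless, it vanishes, and $\D\Phi=0$.
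\end{proof}

The dimension is essential for these results. In the plane the enstrophy $\int\om^2$ is conserved by the Euler flow, is nonnegative, and grows under the scaling which preserves the energy. The analogue of Lemma \ref{lem:eliminate} therefore fails for its negative, and its balance law alone rules out a collapse. In three dimensions the only monotone models of positive weight are the multiples of the helicity, and the helicity has no sign.

\end{document}
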